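\documentclass[letterpaper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsfonts}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}

\title{Complexity, confinement, and a sharp scaling bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{For magnetized solitons in AdS$_4$ and AdS$_5$, the density of complexity of formation is known to scale as an inverse power of the boundary circumference. We extend this law from a family of ground states to an inequality for general states. Assuming the weak energy condition, we prove a lower bound on volume complexity with the same scaling and the optimal coefficient. It holds in AdS$_4$ without symmetry and in every higher dimension for states with translation symmetry transverse to the circle. In AdS$_4$ through AdS$_8$, again without symmetry, we prove that the complexity of formation can be negative only if a boundary cycle closes off in the bulk. The same argument proves the positive complexity inequality on the sphere in these dimensions, previously known in general only for AdS$_4$. Finally, we establish the conjectured ground state scaling for any holographic CFT and any covariant complexity functional with finite complexity of formation.}

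\begin{document}
\maketitle

\section{Introduction}

The AdS/CFT correspondence is expected to translate the complexity of a state, meaning the cost of preparing it from a fixed reference, into geometry. Candidates include the volume of a maximal slice (CV) \cite{CV}, the action or volume of the Wheeler--DeWitt patch \cite{CA,CV2}, and a much larger family of covariant functionals \cite{any}. These quantities diverge, so one usually subtracts their value in empty AdS to obtain the complexity of formation \cite{formation}.

A $d$-dimensional CFT on a circle of circumference $\Delta\phi$ is a natural place to study this quantity, since its ground state can be a confining AdS soliton \cite{HM}. Reynolds and Ross \cite{RR} found that the soliton has a density of complexity of formation proportional to $\Delta\phi^{-(d-1)}$, with a negative coefficient for CV. Yang and Frey \cite{YF} added a Wilson line $\Phi$. For the magnetized solitons with $d=3,4$, they showed that $\C=h(\Phi)/\Delta\phi^{d-1}$ for a broad class of functionals and proposed $\C$ as an order parameter for confinement. They conjectured the same scaling in all dimensions and in more general theories. These calculations concern explicit solutions. They do not say how negative $\C$ can be in other states or whether its sign detects confinement there.

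General theorems on the volume have so far required a spherical boundary or maximal spatial symmetry. Engelhardt and Folkestad \cite{EF} used results of \cite{BC,Chodosh} to prove positivity on the sphere for $d=3$, given a condition on minimal surfaces, and argued that it should hold in all dimensions. After further progress in \cite{DKM,KOP}, McCormick \cite{McCormick} recently settled the spherical $d=3$ case for every bulk topology. For $d\geq4$, positivity has been known with spherical or planar symmetry or close to AdS \cite{EF}, and it enters \cite{McCormick} as a hypothesis. None of these theorems covers a circle that shrinks in the bulk. The analogous problem for the energy is the Horowitz--Myers conjecture \cite{HM}, proved for $d\leq7$ by Brendle and Hung \cite{BH}.

Here we show that the scaling law becomes an inequality for general states. When the bulk matter obeys the weak energy condition, the density of CV complexity of formation satisfies
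\begin{equation}\label{main}
\C_V\geq-\frac{1}{4\pi^2G}\left(\frac{4\pi l}{(d-1)\Delta\phi}\right)^{d-1},
\end{equation}
where $l$ is the AdS radius. After describing the states in section \ref{s:states}, we prove (\ref{main}) in section \ref{s:symmetric} for every $d\geq3$, assuming translation symmetry only in the directions transverse to the circle. We also show that the coefficient is optimal and that the soliton does not attain it.

We drop all symmetry in section \ref{s:general}. There we prove (\ref{main}) for $d=3$ with arbitrary bulk topology. For $3\leq d\leq7$, we prove that $\C_V\geq0$ unless a boundary cycle closes off in the bulk, and we prove positivity on the sphere. To our knowledge, these are the first lower bounds for general states on a circle and the first general positivity theorems for $d>3$.

Section \ref{s:scaling} returns to ground states and proves the scaling conjectured in \cite{YF} for all holographic CFTs. We discuss what remains open in section \ref{s:discuss}.

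\section{Solitons and other states on a circle}\label{s:states}

We set $l=1$ and abbreviate $m=d-1$ and $k=d-2$, with $d\geq3$. The CFT lives on a flat spatial torus $T$ of volume $|T|$. For a circle times $k$ transverse directions $\vec x$, we give $\vec x$ arbitrary periods, so $|T|=V_{\vec x}\Delta\phi$.

The magnetized solitons \cite{AR,YF} are double analytic continuations of charged black branes. In any dimension their metric is
\begin{equation}
r^2\left(-dt^2+d\vec x^2+f\,d\phi^2\right)+\frac{dr^2}{r^2f},\qquad
f=1-(1-q^2)\frac{r_0^d}{r^d}-q^2\frac{r_0^{2d-2}}{r^{2d-2}}.
\end{equation}
Smoothness requires $r_0\Delta\phi\,(d+kq^2)=4\pi$, and $\Phi$ is a constant multiple of $qr_0\Delta\phi$. The volume element of a constant time slice is $r^k\,dr\,d\phi\,d^kx$. With the normalization $C_V=mV/2\pi^2G$ of \cite{RR,YF}, we find
\begin{equation}\label{soliton}
\C_V=-\frac{r_0^m}{2\pi^2G},\qquad
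r_0=\frac{2\pi}{d\Delta\phi}\left(1\pm\sqrt{1-\Phi^2/\Phi_{max}^2}\right),
\end{equation}
where $\Phi_{max}$ is independent of $\Delta\phi$.

A general state need not be static or homogeneous, but the Hamiltonian constraint on its maximal slice reads $R=-dm+K_{ab}K^{ab}+16\pi G\,T_{nn}$. The weak energy condition therefore bounds the scalar curvature of the slice,
\begin{equation}\label{wec}
R\geq-dm .
\end{equation}
We call a slice $(\Sigma,g)$ \emph{admissible} if it is a smooth, complete, connected, orientable $d$-manifold that obeys (\ref{wec}) and consists of a compact set and finitely many ends. On each end, $g$ must approach the slice of periodic AdS,
\begin{equation}\label{cusp}
g_0=ds^2+e^{2s}g_T,
\end{equation}
in the sense that $g-g_0$ and its first two covariant derivatives are $O(e^{-\tau s})$ for some $\tau>m$. The usual Fefferman--Graham falloff is $\tau=d$. The complexity of formation is
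\begin{equation}\label{renvol}
C_V=\frac{m\V}{2\pi^2G},\qquad
\V=\lim_{S\to\infty}\Big[\mathrm{vol}\{s\leq S\}-\sum_{\rm ends}\frac{|T|}{m}e^{mS}\Big],
\end{equation}
where $\{s\leq S\}$ includes the compact interior. For one end, $\C_V=C_V/|T|$. Spherical ends are defined in the same way, with the metric of $\HH^d$ in place of (\ref{cusp}) and the volume of a ball subtracted.

We say that a nontrivial cycle of $T$ \emph{closes off} if it vanishes in $H_1(\Sigma;\mathbb Q)$, that is, if some multiple of it bounds a surface in $\Sigma$. The $\phi$ circle closes off in the confining solitons. No cycle closes off in the deconfined black brane.

It will be useful to measure violations of (\ref{wec}) by
\begin{equation}\label{excess}
\rho=\max\left(1,-\frac{R}{dm}\right),\qquad \E=\int\left(\rho^{d/2}-1\right)dV .
\end{equation}
Suppose we switch off $g-g_0$ with a cutoff function in the shell $S\leq s\leq S+1$ of an admissible slice. The shell has volume $O(e^{mS})$, and $R+dm=O(e^{-\tau S})$ there. Both $\E$ and the change in $\V$ are therefore $O(e^{(m-\tau)S})$ and vanish as $S\to\infty$. As a result, it is enough to bound $\V+\E$ from below for metrics that equal $g_0$ exactly at large $s$, with no condition on their curvature.

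\section{Volume complexity with translation symmetry}\label{s:symmetric}

In this section, $\Sigma$ is admissible with one end, and the translations of $\vec x$ extend to a free isometric action of the $k$-torus on $\Sigma$. We will show that \emph{every such slice obeys (\ref{main}), for any $d\geq3$, and that vacuum slices come arbitrarily close to equality.} The cutoff above preserves the symmetry, so we take the end to be exact.

The quotient of $\Sigma$ is an orientable surface with metric $g_2$, and
\begin{equation}
g=g_2+\gamma_{ij}(dx^i+\mathcal A^i)(dx^j+\mathcal A^j).
\end{equation}
Define $r$ by $\det\gamma=r^{2k}$. The Kaluza--Klein formula for the curvature is
\begin{equation}
R=R_2-2k\nabla^2\ln r-k^2|\nabla\ln r|^2-\frac14\mathrm{tr}\,(\gamma^{-1}\nabla\gamma)^2-\frac14\gamma_{ij}\mathcal F^i_{ab}\mathcal F^{j\,ab}.
\end{equation}
Since $\mathrm{tr}\,(\gamma^{-1}\nabla\gamma)^2\geq4k|\nabla\ln r|^2$, replacing $g$ by $g_2+r^2d\vec x^2$ cannot decrease $R$, and it leaves the volume unchanged.

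We write the new metric as $r^2(\hat g+d\vec x^2)$. Near infinity, $\hat g=dz^2+d\phi^2$ with $z=1/r=e^{-s}$. Thus $\hat g$ is a metric on a compact surface with one geodesic boundary of length $\Delta\phi$ and Euler characteristic $\chi\leq1$. If $\kappa$ is its Gaussian curvature and $\psi=r^{k/2}$, the conformal transformation of the curvature gives
\begin{equation}\label{constraint}
-\frac{4m}{k}\frac{\hat\nabla^2\psi}{\psi}+2\kappa\geq-dm\,\rho\,r^2 .
\end{equation}

We will integrate (\ref{constraint}) against a suitable weight. Extend $z$ to the whole surface as the $\hat g$ distance from the boundary, and let $Z$ be its maximum. Define $u(z)$ by
\begin{equation}\label{udef}
z=\int_u^\infty\frac{du'}{u'^2\sqrt{F(u')}},\qquad F(u)=1-\left(\frac{u_0}{u}\right)^m .
\end{equation}
The integral from $u_0$ is a constant times $1/u_0$, so we can choose $u_0$ to make $u(Z)=u_0$. Our weight is $w=u^k$, whose $z$ derivatives are
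\begin{equation}\label{wderivs}
w'=-ku^m\sqrt F,\qquad
2w''=mku^d(1+F)=\frac{4m}{k}\left[(\sqrt w)'\right]^2+mku^d .
\end{equation}
In particular, $w''>0$ and $w'(Z)=0$.

Multiply (\ref{constraint}) by $w$ and integrate by parts over $z\geq\epsilon$, which is allowed because $w$ is Lipschitz there. We use
\begin{equation}
\hat\nabla w\cdot\hat\nabla\ln\psi-w|\hat\nabla\ln\psi|^2\leq|\hat\nabla\sqrt w|^2,\qquad
d\,\rho r^2u^k\leq2\rho^{d/2}r^d+ku^d ,
\end{equation}
the second of which is Young's inequality. With (\ref{wderivs}), the result is
\begin{equation}\label{integrated}
m\int\rho^{d/2}r^d\,d\hat A\geq m\Delta\phi\,\frac{w(\epsilon)}{\epsilon}-\int\left(w''+\kappa w\right)d\hat A .
\end{equation}
The integral on the left is the regulated volume plus $\E$, divided by $V_{\vec x}$.

The last integral is controlled by topology. Let $L(z)$ be the length of the curve at distance $z$ from the boundary, and let $\Gamma(z)$ be the integral of $\kappa$ between that curve and the boundary, so $\Gamma(Z)=2\pi\chi$. For a compact orientable surface with connected geodesic boundary, the Fiala--Hartman inequality states that
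\begin{equation}
L(z)\leq\bar L(z)\equiv\Delta\phi-\int_0^z\Gamma(z')\,dz'
\end{equation}
for almost every $z$, including beyond the cut locus.\footnote{See chapter 4 of \cite{SST}, or section 2 of \cite{BH}, where it is shown that $L(z)-Cz$ is decreasing for some $C$ and that $L'\leq-\Gamma$ almost everywhere. Brendle and Hung use these parallel curves to bound the energy.} Integration by parts now gives
\begin{equation}
\int w''\,d\hat A\leq\int_\epsilon^Zw''\bar L\,dz=-w'(\epsilon)\Delta\phi+\int_\epsilon^Zw'\Gamma\,dz,\qquad
\int\kappa w\,d\hat A=2\pi\chi u_0^k-\int_\epsilon^Zw'\Gamma\,dz .
\end{equation}
The unknown function $\Gamma$ cancels in the sum.

At small $z$, (\ref{udef}) gives $u=z^{-1}[1+(u_0z)^m/2d+O(z^{2m})]$, so $mw/z+w'=z^{-m}+ku_0^m/2+o(1)$. The divergent term is the one subtracted in (\ref{renvol}). Taking $\epsilon\to0$ in (\ref{integrated}), we obtain
\begin{equation}\label{freeenergy}
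\frac{m(\V+\E)}{V_{\vec x}}\geq\frac k2\Delta\phi\,u_0^m-2\pi\chi\,u_0^k\geq-\frac12\Delta\phi\,u_*^m,\qquad u_*\equiv\frac{4\pi}{m\Delta\phi}.
\end{equation}
The second step uses $\chi\leq1$ and minimizes over $u_0$. This proves (\ref{main}).

To see that the coefficient is optimal, consider
\begin{equation}\label{optimal}
g_*=\frac{du^2}{u^2F}+u^2F\,d\phi^2+u^2d\vec x^2,\qquad u_0=u_* ,
\end{equation}
which is smooth at $u=u_*$. This is the Euclidean black brane in $d$ rather than $d+1$ dimensions. Any metric $ds^2+e^{2\alpha(s)}d\phi^2+e^{2\beta(s)}d\vec x^2$ has
\begin{equation}\label{homogeneous}
R=-2H'-\frac dmH^2-\frac km\omega^2,\qquad H=\alpha'+k\beta',\quad\omega=\alpha'-\beta' .
\end{equation}
For $g_*$, we have $\omega=m(1-F)/2\sqrt F$ and $H^2-m^2=-H'=\omega^2$, so $R=-dm$. Let $A$ be the area of a torus at constant $s$ and $V$ the volume inside it. Then $A-mV=|T|u^m(\sqrt F-F)$ tends to $|T|u_*^m/2$. On an admissible slice this limit is $-m\V$, so $g_*$ would saturate (\ref{freeenergy}). However, it has the borderline falloff $\tau=m$.

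We therefore switch off $\omega$ smoothly in $S\leq s\leq S+1$ and determine $H$ from (\ref{homogeneous}) with $R=-dm$. Reducing $\omega^2$ keeps $H>m$, and (\ref{homogeneous}) then gives $(H-m)'\leq-d(H-m)$. For $s\geq S$, it follows that
\begin{equation}
0<H-m\leq Ce^{-2mS}e^{-d(s-S)} .
\end{equation}
The new metric is admissible with $\tau=d$. Since $(A-mV)'=(H-m)A$, it has $-m\V=|T|u_*^m/2+O(e^{-mS})$. The limit of $\alpha-\beta$ changes by $O(e^{-mS})$, and we restore the original boundary torus by shifting $s$ and rescaling the periods of $\vec x$ by $1+O(e^{-mS})$. With $K_{ab}=0$, these metrics are exact initial data for vacuum Einstein gravity with $\Phi=0$. They approach equality in (\ref{main}) as $S\to\infty$.

\section{Volume complexity without symmetry}\label{s:general}

We now allow any admissible slice with $3\leq d\leq7$ and any number of ends. We will prove that
\begin{eqnarray}
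\V&\geq&0\quad\mbox{if the ends are spherical,}\label{sphere}\\
\V&\geq&0\quad\mbox{if the ends are toroidal and no cycle closes off.}\label{sign}
\end{eqnarray}
For $d=3$ we can also treat cycles that close off. Two such cycles on the same torus have zero intersection number, so each boundary torus $T_i$ has at most one primitive cycle that closes off, up to sign. If $\Delta\phi_i$ is the length of its geodesic representative, we will prove that
\begin{equation}\label{three}
\V\geq-\pi^2\sum_i\frac{|T_i|}{\Delta\phi_i^2}\qquad(d=3),
\end{equation}
summed over the tori that have such a cycle. With one end, Poincar\'e duality guarantees that a cycle does close off, and (\ref{three}) is exactly (\ref{main}).

All three statements follow from one inequality. \emph{Let $N$ be a complete orientable Riemannian manifold with $3\leq d\leq7$ that, outside a compact set, consists of finitely many exteriors of balls in $\HH^d$. Then, with no condition on the curvature,}
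\begin{equation}\label{key}
\V(N)+\E(N)\geq0 .
\end{equation}
Together with the cutoff of section \ref{s:states}, this is already (\ref{sphere}).

Our proof of (\ref{key}) uses the brane action of \cite{WY} in a periodic quotient of $\HH^d$, as Andersson, Cai, and Galloway \cite{ACG} did for the mass, and a conformal correction of the kind used in \cite{DKM,McCormick}. In \cite{ACG}, negative mass supplies a barrier that traps the brane. A volume deficit supplies no such barrier, so we instead limit the volume that the brane may enclose and show that the limit is not reached. The relation between $\V$ and the areas of large regions was studied for $d=3$ in \cite{Chodosh}.

Compact components of $N$ only increase $\V+\E$, so we discard them. Place copies of the balls disjointly in the region $s<0$ of (\ref{cusp}), now with $-\infty<s<\infty$. We take $T$ large enough that they all project into one embedded ball in $T$. Removing them and inserting the compact part of $N$ gives an orientable manifold $M$. Collapsing that ball in $T$ to a point turns the projection into a map $M\to T$, which has degree one on tori at large $|s|$.

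By a region we mean a set $\Omega\subset M$ of finite perimeter that contains all sufficiently negative $s$ and no sufficiently positive $s$. Its brane action is
\begin{equation}
B(\Omega)=A(\partial\Omega)-mV(\Omega).
\end{equation}
This vanishes for tori below the insertion and equals $b\equiv-m\V(N)$ for tori above it. In appendix \ref{a:large}, we show that other large regions do no better:
\begin{equation}\label{large}
\liminf_{V(\Omega)\to\infty}B(\Omega)\geq b .
\end{equation}

Suppose that (\ref{key}) fails, so $\delta\equiv b-m\E>0$. We may increase $\rho$ slightly to make it smooth, keeping $\rho=1$ outside a compact set and $\delta>0$. Appendix \ref{a:conformal} constructs a metric $\tilde g=\psi^{4/k}g$ on $M$ with
\begin{equation}\label{conformal}
\tilde R\geq-dm,\qquad\psi\geq1,\qquad\int\left(\psi^{2d/k}-1\right)dV\leq\E ,
\end{equation}
where $\psi-1$ and its derivatives vanish as $s\to\pm\infty$. No area decreases and no volume increases by more than $\E$, so $\tilde B\geq B-m\E$. By (\ref{large}), there is a volume $V_1$ such that $\tilde B\geq\delta/2$ for every region with $\tilde V=V_1$.

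Set $\eta=\delta/4V_1$. For large $S_+$, choose a smooth function $0\leq\mu\leq m+\eta$ that equals $m+\eta$ on $\{s\leq S_+-2\}$ and vanishes for $s\geq S_+-1$. The functional
\begin{equation}
W(\Omega)=\tilde A(\partial\Omega)-\int_\Omega\mu\,d\tilde V
\end{equation}
is then at least $\delta/4$ whenever $\tilde V=V_1$. Next, choose $S_-$ so large that $\Omega_-=\{s<-S_-\}$ has $\tilde V<V_1$ and $W<\delta/4$, and so that the tori near $s=-S_-$ have mean curvature less than $m+\eta$. None of $V_1,\eta,S_-$ depends on $S_+$.

We minimize $W$ over regions with $\Omega_-\subset\Omega\subset\{s<S_+\}$ and $\tilde V\leq V_1$. A minimizer exists by compactness for sets of finite perimeter. It has $W\leq W(\Omega_-)<\delta/4$, so its volume is strictly less than $V_1$.

The minimizer also avoids the two walls. Applying the divergence theorem to the unit normal of the tori shows that adding a thin collar of $\Omega_-$ strictly lowers $W$ unless the collar is already included. The same holds for deleting the part with $s>S_+-1$, where the mean curvature exceeds $\mu=0$. Both moves respect the volume limit. Therefore, $\Omega$ is an unconstrained local minimizer of $W$, known as a $\mu$-bubble. For $d\leq7$, its boundary is a smooth, closed, stable hypersurface of mean curvature $\mu$ \cite{bubbles}.

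Since $\partial\Omega$ is homologous to a torus at constant $s$, some component $\sigma$ maps to $T$ with nonzero degree. Its area is at most $\delta/4+(m+\eta)V_1$. If $\sigma$ lies in $s\geq t\geq0$, its area is at least $e^{mt}|T|$, so it must reach down to a height bounded independently of $S_+$. Its mean curvature is bounded, so the monotonicity formula assigns a definite area to each unit interval of $s\geq1$ that it crosses. Thus its greatest height is also bounded independently of $S_+$. For large $S_+$, all of $\sigma$ lies where $\mu=m+\eta$.

Stability says that $\int_\sigma|\nabla v|^2\geq\int_\sigma(\widetilde{\rm Ric}_{nn}+|{\rm II}|^2)v^2$ for every function $v$, where ${\rm II}$ is the second fundamental form. The Gauss equation, $\tilde R\geq-dm$, and $|{\rm II}|^2\geq(m+\eta)^2/m$ turn this into
\begin{equation}
\int_\sigma\left(2|\nabla v|^2+R_\sigma v^2\right)\geq\frac dm\left[(m+\eta)^2-m^2\right]\int_\sigma v^2 .
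\end{equation}
For $m=2$, taking $v=1$ shows that $\sigma$ is a sphere. For $m\geq3$, the conformal Laplacian of $\sigma$ is positive because $4(m-1)/(m-2)>2$. In both cases $\sigma$ admits positive scalar curvature. But Schoen and Yau \cite{SY} showed that a closed orientable manifold of dimension $m\leq7$ with a map of nonzero degree to the $m$-torus admits no such metric. This contradiction proves (\ref{key}).

To reach toroidal ends, we assign each end a hyperbolic model $X_i$. If no cycle of $T_i$ closes off, $X_i$ is the full slice (\ref{cusp}) of periodic AdS, which has $\V=0$. If $d=3$ and a cycle closes off, we take orthonormal coordinates on $T_i$ with $\phi$ along that cycle. The model is then the hyperbolic solid torus
\begin{equation}\label{solid}
ds^2+\left(e^s-\lambda e^{-s}\right)^2d\phi^2+\left(e^s+\lambda e^{-s}\right)^2dx^2,\qquad e^{2s}\geq\lambda=\frac{\pi^2}{\Delta\phi_i^2},
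\end{equation}
which has $\V=-\lambda|T_i|$. We can make an exact end of $\Sigma$ agree with (\ref{solid}) by turning on $\lambda$ in a unit shell at large $s=S$. There $H-2$, $H'$, and $\omega^2$ are $O(e^{-4S})$. By (\ref{homogeneous}), $\V$ and $\E$ change only by $O(e^{-2S})$.

Once the ends of $\Sigma$ agree with their models, appendix \ref{a:cover} shows that
\begin{equation}\label{comparison}
\V(\Sigma)+\E(\Sigma)\geq\sum_i\V(X_i).
\end{equation}
The idea is to unwrap all the cycles that do not close off, which turns each model into copies of $\HH^d$. We insert a large block of the unwrapped $\Sigma$ into those copies and apply (\ref{key}). The edges of the block make a vanishing contribution per period. Equations (\ref{sign}) and (\ref{three}) follow from (\ref{comparison}).

The bounds also hold for the part of a slice outside a compact minimal surface, such as one side of a wormhole. We double across that surface and smooth the metric as in \cite{Miao}. The smoothing converges uniformly, is confined to an arbitrarily thin strip, and keeps $R$ bounded below, so it changes $\V+\E$ arbitrarily little. Folding the double onto one half shows that no new cycle closes off. Finally, (\ref{sign}) is optimal, since black branes have $\V\to0$ at low temperature \cite{formation}.

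\section{Ground state scaling in general complexity}\label{s:scaling}

The argument of \cite{YF} for general functionals uses the explicit soliton metric and assumes that the complexity of periodic AdS is a pure power of the cutoff. Neither is needed if we rescale the whole boundary value problem, as \cite{RR} did for the standard soliton. The argument is dimensional analysis, so our main task is to state its assumptions.

We allow any $d$ and any generally covariant bulk theory, including higher curvature terms, extra matter, or compact dimensions. The boundary data are the flat metric, the spin structure, flat connections with holonomies $\Phi$, and constant marginal couplings. The regulated complexity $C$ can be any diffeomorphism invariant functional of the solution, the cutoff surface at Fefferman--Graham coordinate $z=\epsilon$, and the time slice on that surface. This includes every functional considered in \cite{YF}. We assume only that the density of complexity of formation has a limit as $\epsilon\to0$.

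The diffeomorphism $(z,t,\vec x,\phi)\to\Lambda(z,t,\vec x,\phi)$ takes a solution with boundary torus $T$ to one with torus $\Lambda T$. It preserves the Fefferman--Graham form, the holonomies, and the marginal couplings. It is invertible and divides all energies by $\Lambda$, so it takes ground states to ground states.\footnote{If the ground state is degenerate, we follow any one of them under this map.} Covariance gives
\begin{equation}
C(\Lambda T,\Phi,\Lambda\epsilon)=C(T,\Phi,\epsilon),
\end{equation}
and periodic AdS obeys the same relation. We subtract the two, divide by $|\Lambda T|=\Lambda^{d-1}|T|$, and decompactify $\vec x$. Choosing $\Lambda=1/\Delta\phi$ then gives
\begin{equation}
\C(\Delta\phi,\Phi,\epsilon)=\frac{\C(1,\Phi,\epsilon/\Delta\phi)}{\Delta\phi^{d-1}}\ \longrightarrow\ \frac{h(\Phi)}{\Delta\phi^{d-1}}\qquad(\epsilon\to0).
\end{equation}
This proves the first conjecture of \cite{YF}, for solitons of any dimension, and the second for all holographic theories that are conformal. For CV, sections \ref{s:symmetric} and \ref{s:general} bound $h(\Phi)$ whenever their hypotheses hold, even if the ground state is not known.

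\section{Discussion and conjecture}\label{s:discuss}

We have shown that the power of the circumference found in \cite{RR,YF} also fixes the least possible volume complexity. In terms of $c_V=G\C_V(\Delta\phi/l)^{d-1}$, the bound is $c_V\geq-1$ for $d=3$ and $c_V\geq-16\pi/27$ for $d=4$. The most negative soliton values are $-8/9$ and $-\pi/2$. In general, (\ref{soliton}) at $\Phi=0$ is the bound multiplied by
\begin{equation}
2\left(1-\frac1d\right)^{d-1},
\end{equation}
which decreases from $8/9$ to $2/e$. On a circle, therefore, the ground state is not the least complex state. On a sphere, by contrast, (\ref{sphere}) shows that no admissible state is less complex than the vacuum.

The order parameter of \cite{YF} vanishes in the deconfined ground state by the definition of the subtraction. Equation (\ref{sign}) gives its sign a meaning for excited states: negative complexity of formation forces a boundary cycle to close off, as it does in the confining phase.

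The optimal geometry also bears on the comparison with Casimir energy raised in \cite{YF}. The middle expression in (\ref{freeenergy}) has the form of inverse temperature times energy minus entropy for the black brane (\ref{optimal}). The least complexity is thus proportional to the Casimir energy density of a holographic CFT in one lower dimension, which scales as $\Delta\phi^{-(d-1)}$.

Our bounds have limits. They apply to CV in the $(d+1)$-dimensional metric and rely on (\ref{wec}); tachyonic scalars and compact dimensions are known to spoil positivity \cite{EF2}. We have not classified the cases of equality, and we have not addressed the conjecture of \cite{YF} for theories without a gravity dual. The restriction $d\leq7$ in section \ref{s:general} comes from the regularity of minimizing hypersurfaces. Most importantly, when $d\geq4$ and a cycle closes off, we have proved (\ref{main}) only with transverse translation symmetry. The covering argument fails there because (\ref{optimal}) is no longer hyperbolic. We conjecture that (\ref{main}) holds for every admissible slice with one end, taking $\Delta\phi$ to be the length of the shortest closed geodesic of $T$.

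\appendix
\section{Brane action of large regions}\label{a:large}

To prove (\ref{large}), we fix $\zeta>0$ and show that regions with $B<b-\zeta|T|$ have bounded volume. By approximation, we may take $\partial\Omega$ smooth and transverse to $s=0$.

For $t\geq0$, let $a(t)=e^{mt}|T|\theta(t)$ be the area of $\Omega\cap\{s=t\}$, so $\theta$ is the filled fraction of the torus, and let $v(t)=\int_0^ta$. For an interval $I$, let $A(I)$ be the area of the part of $\partial\Omega$ with $s\in I$. Let $J(I)\geq0$ be the integral of $1-n^s$ over that part, where $n$ is the outward normal. Since $\partial_s$ has divergence $m$,
\begin{equation}\label{flux}
A(0,t)+a(t)=mv(t)+a(0)+J(0,t)
\end{equation}
for almost every $t$. The part of $M$ below $s=0$ has volume $(|T|-b)/m$. Taking $t\to\infty$ and writing $J=J(0,\infty)$, we find
\begin{equation}
B\geq b+J-|T|\left(1-\theta(0)\right),\qquad\mbox{so}\qquad J\leq|T|\left(1-\theta(0)-\zeta\right).
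\end{equation}

A radial line that is outside $\Omega$ at $s=0$ and inside at $s=t$ crosses $\partial\Omega$ at a point where $n^s\leq0$. Projection to $s=0$ does not increase area, so $J\geq|T|(\theta(t)-\theta(0))$. Hence $\theta(t)\leq1-\zeta$ for all $t$. The isoperimetric inequality on a flat torus is scale invariant, so the perimeter of $\Omega\cap\{s=t\}$ obeys $P(t)\geq c\,a(t)^{1-1/m}$. Here and below, constants depend only on $T$ and $\zeta$.

Let $I_j$ be an interval on which $v$ grows from $2^j$ to $2^{j+1}$, for an integer $j\geq0$. By (\ref{flux}), both $A(I_j)$ and $a(t)$ on $I_j$ are at most $C2^j$. The coarea formula and the Cauchy--Schwarz inequality give
\begin{equation}
c'\,2^{j(1-1/m)}\leq\int_{I_j}P\,dt=\int_{\partial\Omega,\ s\in I_j}\sqrt{1-(n^s)^2}\leq\sqrt{2J(I_j)A(I_j)}\leq C'\,2^{j/2}\sqrt{J(I_j)} .
\end{equation}
Because $m\geq2$, each $J(I_j)$ exceeds a fixed positive constant. Since $J\leq|T|$, the number of these intervals is bounded, and so is the volume.

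\section{Conformal factor}\label{a:conformal}

To obtain (\ref{conformal}), we solve
\begin{equation}\label{yamabe}
-\frac{4m}{k}\nabla^2\psi+dm\left(\psi^{1+4/k}-\rho\psi\right)=0
\end{equation}
on $M$. Any positive solution has $\tilde R\geq-dm$ because $R\geq-dm\rho$.

The constants $1$ and $(\max\rho)^{k/4}$ are a subsolution and a supersolution. There is therefore a solution between them on the compact part of $M$ bounded by $s=\pm S$, with $\psi=1$ on the boundary. Where $\rho=1$, convexity gives $(-\nabla^2+d)(\psi-1)\leq0$. The operator $-\nabla^2+d$ annihilates $e^{-ds}$ and $e^s$ in the metric (\ref{cusp}). The maximum principle then gives $\psi-1\leq Ce^{-ds}$ at large positive $s$ and $\psi-1\leq Ce^s$ at large negative $s$, with $C$ independent of $S$. Interior estimates, applied in the cover $\HH^d$ on the two ends, give a limit along a sequence $S\to\infty$ with the same decay for its derivatives.

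Now multiply (\ref{yamabe}) by $\psi$ and integrate. The boundary terms at $s=S$ and $s=-S$ are $O(e^{-S})$ and $O(e^{-dS})$, so $\int(\psi^{2d/k}-\rho\psi^2)\leq0$. Young's inequality $d\,\rho\psi^2\leq2\rho^{d/2}+k\psi^{2d/k}$ then gives $\int(\psi^{2d/k}-\rho^{d/2})\leq0$, which is the last statement in (\ref{conformal}).

\section{Covering space calculations}\label{a:cover}

Here we prove (\ref{comparison}). Let $X$ be the disjoint union of the models, and let $E=\{s>S\}$ be the ends that it shares with $\Sigma$. We call the complements of $E$ the cores $\Sigma_c$ and $X_c$, and we must show that $|\Sigma_c|+\E\geq|X_c|$. Removing $s<-D$ from each periodic AdS model leaves a compact core $X_c^D$.

Let $\tilde\Sigma$ be the cover of $\Sigma$ with deck group $\Z^p=H_1(\Sigma;\Z)/\mbox{torsion}$. We chose the models so that the fundamental group of each end has the same kernel when mapped to $\Z^p$ as when mapped onto $\pi_1(X_i)$. Thus $\pi_1(X_i)$ injects into $\Z^p$. The corresponding $\Z^p$ cover $\tilde X$ is a disjoint union of copies of $\HH^d$, and it agrees with $\tilde\Sigma$ on the preimage $\tilde E$ of $E$.

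Using a partition of unity, choose smooth equivariant maps $\Pi$ from $\tilde\Sigma$ and $\tilde X$ to $\mathbb R^p$ that agree on $\tilde E$ and are independent of $s$ there. Let $Q$ be a generically placed closed cube of integer side $n$. The parts of the two lifted cores lying over $Q$ are compact, with volumes $n^p|\Sigma_c|$ and $n^p|X_c^D|$. Call the second of these $K$. We define two open sets:
\begin{itemize}
\item $Y_1$ is the part of $\tilde\Sigma$ over the interior of $Q$.
\item $Y_2$ is the union of the finitely many copies of $\HH^d$ that meet $K$, with $K$ removed.
\end{itemize}
Gluing them along the part of $\tilde E$ over the interior of $Q$ gives an orientable Riemannian manifold $Y$. It is Hausdorff, because a limit point of the overlap that lies in $Y_1$ but outside the overlap corresponds to a point of $K$.

The manifold $Y$ is incomplete. Its edge lies in the cores over $\partial Q$ and on the floors $s=-D$ over $Q$. Let $\xi$ be the distance to the edge. A point with $\xi\leq5$ has $s\leq S+5$. Either $\Pi$ maps it near $\partial Q$, or it has $|s+D|\leq5$ and $\Pi$ maps it near $Q$, in both cases within a distance independent of $n$. Counting periods gives
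\begin{equation}\label{edge}
\mathrm{vol}\{\xi\leq5\}\leq C_Dn^{p-1}+Ce^{-mD}n^p ,
\end{equation}
where $C$ is independent of $D$.

A ball of radius $1/4$ centered at $\xi\geq1$ lies entirely in $Y_1$ or in $Y_2$. Otherwise it would contain a point of $\tilde E$ over $\partial Q$ with $s<S+1/2$, and a radial segment from that point would give $\xi<3/4$ at the center. For $\xi\geq1$, the curvature, its derivatives, and the injectivity radius are therefore controlled by those of $\tilde\Sigma$ and $\HH^d$, independently of $n$ and $D$.

We close the edge by doubling along a uniformly smooth cut, in the spirit of \cite{CG}. Start with a function $\Xi$ that equals $-1$ for $\xi\leq2$ and $1$ for $\xi\geq3$ and has uniformly bounded derivatives. Cover $2\leq\xi\leq3$ by balls of a fixed small radius. Divide them into a bounded number of families so that, within each family, the balls of twice that radius are disjoint.

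For every $\varepsilon>0$ there is a uniform $\varepsilon'>0$ such that, on any one ball, shifting $\Xi$ by some constant smaller than $\varepsilon$ gives $|\Xi|+|\nabla\Xi|\geq\varepsilon'$. If not, a sequence of counterexamples would converge to a smooth function with an interval of critical values, contrary to Sard's theorem. We apply these shifts to one family after another, cutting each off within the larger ball. At each stage we take $\varepsilon$ small enough to preserve half of the earlier bounds. In the end, $|\Xi|+|\nabla\Xi|$ has a uniform positive lower bound, the Hessian of $\Xi$ is uniformly bounded, and $\Xi$ is unchanged for $\xi\leq1$ and $\xi\geq4$.

The hypersurface
\begin{equation}
N=\{(y,t)\in Y\times\mathbb R:\ t^2=\Xi(y)\}
\end{equation}
is smooth, complete, and orientable, and its ends are exteriors of balls in $\HH^d$. It consists of two isometric copies of $\{\xi\geq4\}$ joined by a rim. The bounds on $\Xi$ give the rim bounded second fundamental form and a tubular neighborhood of uniform width. Its curvature is therefore bounded, and its volume is at most a constant times (\ref{edge}). Applying (\ref{key}) to $N$ gives
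\begin{equation}
0\leq2n^p\left(|\Sigma_c|+\E(\Sigma)-|X_c^D|\right)+C_D'n^{p-1}+C'e^{-mD}n^p .
\end{equation}
We divide by $n^p$, take $n\to\infty$, and then take $D\to\infty$ to obtain (\ref{comparison}).

\end{document}
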